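\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Markov Perfect Equilibria of the Calvo Oligopoly\\ and Their Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a game of $n$ firms that reset their prices at independent Poisson times. Work on this model assumes that it has a differentiable Markov perfect equilibrium. For analytic profits with a dominant diagonal, we prove that for all large $n$ there is exactly one symmetric equilibrium in a natural analytic class. Its strategy and value are within ${\cal O}(n^{-1})$ of those given by the master equation of monopolistic competition, and we compute the $n^{-1}$ term of its steady state price. We also construct discontinuous Markov perfect equilibria that sustain collusion for all large $n$, so the limit fails without a restriction on the strategies.

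\medskip
\noindent{\bf Keywords:} Mean field games, master equation, Markov perfect equilibrium, sticky prices, asynchronous moves, symmetric holomorphic functions
\end{abstract}

\noindent{\bf AMS Classification:} 91A15, 91A16, 91B54, 60J76, 32A10

\section{Introduction}\label{sec1}

We consider an infinite horizon pricing game with $n$ firms and a continuum of prices. Each firm can change its price only when its own Poisson clock rings, and it then observes the prices of all its rivals. We prove that the game has a smooth stationary Markov perfect equilibrium when $n$ is large, and that this equilibrium is unique among the symmetric analytic ones. We then show that it converges at the rate $n^{-1}$ to the equilibrium with a continuum of firms. Finally, we show that less regular Markov perfect equilibria need not converge to it.

With a continuum of firms this is the model of Calvo \cite{Calvo}, on which the supply side of New Keynesian macroeconomics is built. Its version with finitely many firms and general demand, including that of Kimball \cite{Kimball}, was introduced by Wang and Werning \cite{WW}. They take a differentiable symmetric Markov equilibrium as given, relate its slope to the steady state markup, and compute it by an approximation scheme. The question of existence is older. Maskin and Tirole \cite{MT3} derived the equations that differentiable equilibria of an alternating move duopoly must satisfy when they exist, and solved them for quadratic payoffs; see also Jun and Vives \cite{JV} for linear-quadratic games with adjustment costs. General existence theorems, such as \cite{Curtat,Escobar,HeSun}, need a countable state space or noise in the transitions, and do not apply here. To our knowledge, for the standard demand systems it was not known whether the equilibrium studied in \cite{WW} exists, nor whether the Calvo model is its limit.

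The second question is a convergence problem for a mean field game (MFG), in the sense of \cite{HMC,LL}; see \cite{ALS} for the MFG approach to price setting. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} solved the convergence problem for monotone diffusion games by inserting a regular solution of the master equation into the $n$-player system. Bayraktar and Cohen \cite{BC} and Cecchin and Pelino \cite{CP} did so for jump processes on a finite set, and Lacker \cite{Lacker} treated diffusions by compactness. We use the insertion technique of \cite{CDLL,BC,CP} in Section \ref{sec25}. The stability estimates of these papers, however, rely on nondegenerate noise or on the finiteness of the state space, and they start from an $n$-player equilibrium that is known to exist. In our game a firm chooses its new state exactly, and existence is the main difficulty.

There are four results. Theorem \ref{thm_ex} gives existence and uniqueness. Theorem \ref{thm_conv} gives the convergence of the strategy, the value, and the distribution of prices. Theorem \ref{thm_ss} expands the steady state price and shows that the rate $n^{-1}$ cannot be improved. Theorem \ref{thm_col} constructs collusive equilibria. We impose no smallness condition on the discount rate, on the frequency of price changes, or on the effect of prices on the rivals' profits. The number of firms must exceed a threshold that we do not make explicit, so existence for a given small $n$ remains open.

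We now explain the obstacle and how it is removed. A firm's first order condition contains the reaction of the rivals to its price, and hence the derivative of the unknown strategy. This derivative is multiplied by the total effect of the rivals on the firm's profit, which does not vanish as $n\to\infty$. An iteration in $C^k$ therefore loses a derivative at each step. In a space of holomorphic functions Cauchy's estimate makes the offending term bounded, but not small. Smallness comes from symmetry. We prove that a bounded symmetric holomorphic function of many variables depends only weakly on each of them (Lemma \ref{lem_a}). A qualitative relative of this fact, the constancy of symmetric holomorphic functions on certain sequence spaces, is due to Feldman and Bannon \cite{FB}. We combine the lemma with contraction in the hyperbolic metric, as in Earle and Hamilton \cite{EH}, to show that the whole chain of reactions to one firm's price dies out, uniformly over all analytic strategies. The strategic term is then a small perturbation of a problem that can be solved by contraction on the tree of revision histories.

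Section \ref{sec2} presents the game and the MFG and proves the four theorems. Section \ref{sec3} establishes the regularity of the master equation and verifies the assumptions for CES and Kimball demand. The lemma on symmetric functions is in the appendix.

\subsection{Notation}
Set $[n]=\{1,\dots,n\}$ and let $\D$ be the open unit disc. For a subset $A$ of $\C$ or of a complex Banach space, $A_r$ is its open $r$-neighborhood. The set of probability measures on $A$ is $\calP(A)$, and $\langle h,m\rangle=\int h\,dm$. The Wasserstein distances of orders $1$ and $\infty$ are $d_1$ and $d_\infty$. For a vector $p$, we write $p_{-j}$ for $p$ without its $j$-th coordinate and $m_p$ for the empirical measure of its coordinates. For a function, $\|\cdot\|$ is the supremum norm. A \emph{word} is a finite, possibly empty, sequence $w$ of elements of $[n]$, and $|w|$ is its length. The constant $C$ may change from line to line and never depends on $n$ or on a strategy.

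\section{The $n$-firm game and the MFG}\label{sec2}

\subsection{The stochastic model}\label{sec21}
Prices lie in a compact interval $I=[a_1,a_4]$. At the state $p\in I^n$, firm $i$ earns the flow profit $\pi(p_i,m_p)$, discounted at the rate $\rho>0$. The firms revise their prices at the jump times of independent Poisson processes of rate $\la>0$. We denote by $\tau_j$ the first revision time of firm $j$.

A \emph{rule} is a symmetric Borel map $g:I^{n-1}\to I$. Under $g$, a revision by firm $j$ moves the state from $p$ to $R_jp$, in which $p_j$ is replaced by $g(p_{-j})$. For a word $w=j_1\dots j_k$ put $R_w=R_{j_k}\circ\dots\circ R_{j_1}$. Let $P(t)$ be the state at time $t$ and let $\Pi(p)=\pi(p_1,m_p)$. The value of firm 1 when $P(0)=p$ is
\begin{equation}\label{V}
V_g(p)=\E\int_0^\infty e^{-\rho t}\,\Pi(P(t))\,dt=\sum_w\frac{\la^{|w|}}{(\rho+n\la)^{|w|+1}}\,\Pi(R_wp).
\end{equation}
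We often write $p=(x,y)$, where $x$ is the price of firm 1. The rule $g$ is an \emph{equilibrium} if
\begin{equation}\label{eq}
g(y)\in\operatorname*{arg\,max}_{x\in I}V_g(x,y)\qquad\text{for every }y\in I^{n-1}.
\end{equation}
In that case $V_g$ solves the dynamic programming equation of firm 1 against $g$. Hence no deviation, even a history dependent one, is profitable at any state. Thus an equilibrium is a symmetric stationary Markov perfect equilibrium in pure strategies.

\begin{assumption}[analyticity]\label{as1}
There are $r>0$, a complex Banach space $E$, and bounded holomorphic maps $h:I_r\to E$ and $\phi:I_r\times Z_r\to\C$, where $Z=\{\langle h,m\rangle:m\in\calP(I)\}$, such that the real function $\pi$ is given by $\pi(x,m)=\phi(x,\langle h,m\rangle)$.
\end{assumption}

This formula also defines $\pi$ at complex prices close to $I$. We denote the marginal profit and its derivatives by
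\[
f=\partial_x\pi,\qquad f_x=\partial_xf,\qquad f_m(x,m,\xi)=D_z\partial_x\phi(x,\langle h,m\rangle)\,h'(\xi).
\]

\begin{assumption}[dominant diagonal]\label{as2}
There are $\theta\in[0,1)$ and an interval $J=[a_2,a_3]\subseteq I$ such that the following hold for every $m\in\calP(I)$.
\begin{enumerate}
\item $f(x,m)>0$ for $x\in[a_1,a_2]$, and $f(x,m)<0$ for $x\in[a_3,a_4]$.
\item For $x\in J$, $f_x(x,m)<0$ and $\int|f_m(x,m,\xi)|\,m(d\xi)\le\theta\,|f_x(x,m)|$.
\end{enumerate}
\end{assumption}

Both assumptions are in force throughout. The second is the usual condition for the static best reply to be a contraction, and it is needed only on an interval $J$ that contains the best replies.

By compactness there is $c>0$ such that $|f|\ge c$ in part 1 and $f_x\le-2c$ in part 2. Fix $\kappa\in(\theta,1)$ and $\theta_1\in(\theta,\kappa)$. Projecting a price and a measure from $I_\eps$ onto $I$ changes $f_x$ and $f_m$ by ${\cal O}(\eps)$. So there is $\eps_0<\min\{1,r/4\}$ with the following property. For $0<\eps\le\eps_0$ and $m\in\calP(I_\eps)$ we have $\langle h,m\rangle\in Z_{r/4}$ and
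\begin{equation}\label{cdom}
\re f_x(x,m)\le-c,\qquad\int|f_m(x,m,\xi)|\,m(d\xi)\le-\theta_1\re f_x(x,m),\qquad x\in J_\eps .
\end{equation}
Fix such an $\eps$. Constants may depend on $\kappa$ and $\eps$. Set
\[
\Omega=I_\eps,\qquad K=\overline{J_{\kappa\eps}},\qquad\kappa'=\tfrac{1+\kappa}2,\qquad K'=\overline{I_{\kappa'\eps}},\qquad s_0=\tfrac12c(\kappa-\theta_1)(1-\kappa)\eps .
\]
The sets $K\subset K'\subset\Omega$ are convex.

We call a rule \emph{analytic} if it extends to a holomorphic map from $\Omega^{n-1}$ to $\overline{I_{\kappa\eps}}$. This is a requirement of regularity and stability. It places no explicit bound of order $n^{-1}$ on the influence of a single rival. Let $\calG'$ be the set of symmetric holomorphic maps $g:\Omega^{n-1}\to K'$. Let $\calG$ consist of those with values in $K$ that map $I^{n-1}$ into $J$. For $g\in\calG'$ the series \eqref{V} converges uniformly on $\Omega^n$, so $V_g$ is holomorphic there.

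The first lemma solves averaged first order conditions.

\begin{lemma}\label{lem_root}
Let $\nu$ be a probability measure on a parameter space, let $(m_s)$ and $(\tilde m_s)$ be measurable families in $\calP(\Omega)$, and set $G(x)=\int f(x,m_s)\nu(ds)$ and $\tilde G(x)=\int f(x,\tilde m_s)\nu(ds)$.
\begin{enumerate}
\item[a.] If $d_\infty(m_s,\tilde m_s)\le d$ for all $s$, then for $x,\tilde x\in J_\eps$,
\[
|x-\tilde x|\le\theta_1d+c^{-1}|G(x)-\tilde G(\tilde x)|.
\]
\item[b.] If $|\sigma|\le s_0$, then $G(x)=\sigma$ has exactly one solution in $J_\eps$. It lies in $K$, and it lies in $J$ if $\sigma$ is real and all $m_s\in\calP(I)$. It is holomorphic in any parameter on which $G$ and $\sigma$ depend holomorphically.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|x-\tilde x|>\theta_1d$, and put $v=|x-\tilde x|/(x-\tilde x)$. For a fixed $s$, take random variables $\xi,\tilde\xi$ with laws $m_s,\tilde m_s$ and $|\xi-\tilde\xi|\le d$. Interpolate linearly from $(\tilde x,\tilde\xi)$ to $(x,\xi)$. By \eqref{cdom}, the derivative of $\re(vf)$ along the interpolation is
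\[
|x-\tilde x|\re f_x+\re\big(v\,\E[f_m\cdot(\xi-\tilde\xi)]\big)\le(|x-\tilde x|-\theta_1d)\re f_x\le-c\,(|x-\tilde x|-\theta_1d).
\]
Integrating along the interpolation and then in $s$ gives
\begin{equation}\label{mono}
\re\big(v\,(G(x)-\tilde G(\tilde x))\big)\le-c\,(|x-\tilde x|-\theta_1d),
\end{equation}
which proves part a.

For part b, let $\tilde m_s$ be the image of $m_s$ under the projection onto $I$, so that we may take $d=\eps$. Since $\tilde G(a_2)>0>\tilde G(a_3)$, the function $\tilde G$ has a zero $\tilde x\in J$. As $s_0<c(\kappa-\theta_1)\eps$, inequality \eqref{mono} shows that $(G(x)-\sigma)/(x-\tilde x)$ has negative real part on the circle $|x-\tilde x|=\kappa\eps$. By the argument principle, $G-\sigma$ has a zero inside this circle. Uniqueness is part a with $d=0$. In the real case the intermediate value theorem gives a solution in $J$, because $s_0<c$. The last claim follows from the implicit function theorem, since $\re G'\le-c$.
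\end{proof}

\subsection{The HJB equation and the strategic term}\label{sec22}
The function $V_g$ is the unique bounded solution of
\begin{equation}\tag{HJB}\label{HJB}
\rho V_g=\Pi+\la\sum_{j\in[n]}(V_g\circ R_j-V_g).
\end{equation}
We compare its derivative in $x$ with the expected marginal profit during the current price spell,
\begin{equation}\label{M}
M_g(x,y)=(\rho+\la)\,\E\int_0^{\tau_1}e^{-\rho t}f(x,m_{P_{-1}(t)})\,dt=\sum_u\nu(u)\,f\big(x,m_{(R_u(x,y))_{-1}}\big).
\end{equation}
Here $P(0)=(x,y)$, the sum is over the words that do not contain the letter $1$, and $\nu(u)=(\rho+\la)\la^{|u|}(\rho+n\la)^{-|u|-1}$ is a probability on these words. Define
\[
N[g](y)=M_g(g(y),y),\qquad S[g](y)=(\rho+\la)\,\partial_xV_g(g(y),y)-N[g](y).
\]
For $g\in\calG'$ these are symmetric holomorphic functions on $\Omega^{n-1}$. The first order condition for \eqref{eq} is
\begin{equation}\label{FOC}
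N[g]+S[g]=0.
\end{equation}
We call $S[g]$ the \emph{strategic term}. Its size is governed by the effect of the initial price of firm 1 on later reset prices, which we measure by
\[
\iota(g)=\sup_{x\in K',\,y\in\Omega^{n-1}}\ \max_{j\in[n]}\ \E\Big[\sup_{t\ge\tau_j}|\partial_xP_j(t)|\Big].
\]

\begin{lemma}\label{lem_imp}
There is a sequence $\omega_n\to0$ such that the following hold for every $g\in\calG'$.
\begin{enumerate}
\item[a.] $\iota(g)+n^{-1}\le\omega_n$.
\item[b.] $\iota(g)\le C\max_j\|\partial_jg\|$.
\item[c.] $|(\rho+\la)\partial_xV_g-M_g|\le C(\iota(g)+n^{-1})$ on $K'\times\Omega^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi:\Omega\to\D$ be a conformal bijection and choose $\beta<1$ with $\psi(K')\subset\beta\D$. In the coordinate $\psi$, the map $g$ becomes a symmetric holomorphic map $\hat g:\D^{n-1}\to\beta\D$. The Schwarz--Pick lemma for the polydisc, applied to $\hat g/\beta$, gives
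\begin{equation}\label{SP}
\frac{|D\hat g(z)v|}{1-|\hat g(z)|^2}\le\beta\max_k\frac{|v_k|}{1-|z_k|^2},\qquad z\in\D^{n-1},\ v\in\C^{n-1}.
\end{equation}
Fix $x\in K'$ and $y\in\Omega^{n-1}$. At any time, give firm $j$ the \emph{weight} $|\partial_x\psi(P_j)|/(1-|\psi(P_j)|^2)$. Initially firm 1 has weight at most a constant $C_0$, and all other weights are zero. By \eqref{SP} and the chain rule, no weight ever exceeds $C_0$. If $j=1$ or firm $j$ has revised, then $P_j\in K'$, and its weight is comparable to $|\partial_xP_j|$.

{\it Part a.} Let $\Lambda(L)$ be the supremum of the weights that a firm receives at a revision preceded by revisions of at least $L$ distinct firms. The supremum is over all $n$, $g$, $x$, $y$, and all orders of revision. The function $\Lambda$ is bounded and nonincreasing, so it has a limit $\Lambda(\infty)$.

Let $L'>L\ge1$, and consider a revision preceded by revisions of at least $L'$ distinct firms. Let $A$ consist of firm 1 and the first $L$ distinct firms to revise. A firm outside $A$ either has not revised and has weight zero, or has weight at most $\Lambda(L)$. By \eqref{SP}, these firms together contribute at most $\beta\Lambda(L)$ to the new weight. At least $L'-1$ arguments of $\hat g$ lie in $\beta\D$, among them all those that belong to firms in $A$. Freeze the arguments outside $\beta\D$ and apply Lemma \ref{lem_a}. It shows that each firm in $A$ contributes at most $C(L'-1)^{-1/3}$. Hence
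\[
\Lambda(L')\le\beta\Lambda(L)+C(L+1)(L'-1)^{-1/3}.
\]
Letting $L'\to\infty$ and then $L\to\infty$ gives $\Lambda(\infty)\le\beta\Lambda(\infty)$, so $\Lambda(\infty)=0$. A given firm is among the first $L$ distinct firms to revise with probability $L/n$. Therefore $\iota(g)\le C\min_{L\le n}(\Lambda(L)+L/n)$, which tends to zero.

{\it Part b.} At a revision, the initial price of firm 1 contributes at most $C\max_j\|\partial_jg\|$ to the new weight. The firms that have already revised contribute at most $\beta$ times their largest weight. By induction, every weight received at a revision is at most $C\max_j\|\partial_jg\|/(1-\beta)$.

{\it Part c.} We may differentiate \eqref{V} term by term, and
\[
\partial_x\Pi(P)=f(P_1,m_P)\,\partial_xP_1+\frac1n\sum_{j\in[n]}D_z\phi(P_1,\langle h,m_P\rangle)h'(P_j)\,\partial_xP_j .
\]
Before $\tau_j$, the derivative $\partial_xP_j$ equals $1$ if $j=1$ and $0$ otherwise. Also $|f(x,m_p)-f(x,m_{p_{-1}})|\le C/n$. So $\partial_x\Pi(P(t))$ differs from $1_{\{t<\tau_1\}}f(x,m_{P_{-1}(t)})$ by at most $C(\iota(g)+n^{-1})$ in $L^1$. Integrate against $(\rho+\la)e^{-\rho t}dt$.
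\end{proof}

\begin{proposition}\label{prop_S}
Let $g$ and $\tilde g$ be analytic rules.
\begin{enumerate}
\item[a.] $\|S[g]\|\le C\omega_n$ and $\|S[g]-S[\tilde g]\|\le C\omega_n\|g-\tilde g\|$, with norms over $\Omega^{n-1}$.
\item[b.] If $n$ is large, independently of $g$, then for every $y\in I^{n-1}$ the function $V_g(\cdot,y)$ has exactly one critical point in $I$. This point lies in $J$ and is the unique maximizer over $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem_imp}, the first bound holds on all of $\calG'$. Put $g_\zeta=g+\zeta(\tilde g-g)$. By convexity, $g_\zeta\in\calG'$ whenever $\zeta\in\C$ is within distance $(\kappa'-\kappa)\eps/\|g-\tilde g\|$ of $[0,1]$. On this set $\zeta\mapsto S[g_\zeta](y)$ is holomorphic and bounded by $C\omega_n$. Cauchy's estimate gives the second bound.

Let $y\in I^{n-1}$. Assumption \ref{as2} and \eqref{M} give $M_g(\cdot,y)\ge c$ on $[a_1,a_2]$ and $M_g(\cdot,y)\le-c$ on $[a_3,a_4]$. Differentiating \eqref{M} gives $\partial_xM_g\le-2c+C\iota(g)$ on $J$. By Lemma \ref{lem_imp} and Cauchy's estimate, $(\rho+\la)\partial_xV_g-M_g$ and its derivative in $x$ are at most $C\omega_n$ on $I$. Thus, for large $n$, $\partial_xV_g$ is positive on $[a_1,a_2]$, strictly decreasing on $J$, and negative on $[a_3,a_4]$.
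\end{proof}

\subsection{Existence and uniqueness}\label{sec23}
It remains to invert $N$. Iterating best replies among rules is not convenient, because an error in the rule accumulates along a path. We take as unknowns the reset prices after all histories instead.

We use the following consequence of Cauchy's estimate on a complex line. Let $\sigma$ be holomorphic on $\Omega^{n-1}$ with $\|\sigma\|\le s_0$. If $y$ and $\tilde y$ agree except in coordinates where both lie in $K$, then
\begin{equation}\label{Lip}
|\sigma(y)-\sigma(\tilde y)|\le\frac{s_0}{(1-\kappa)\eps}\max_k|y_k-\tilde y_k|\le c(\kappa-\theta_1)\max_k|y_k-\tilde y_k|.
\end{equation}

\begin{proposition}\label{prop_N}
Let $n\ge2$.
\begin{enumerate}
\item[a.] Let $\sigma$ be symmetric and holomorphic on $\Omega^{n-1}$ and real on $I^{n-1}$, with $\|\sigma\|\le s_0$. Then there is $g\in\calG$ with $N[g]=\sigma$.
\item[b.] If $g,\tilde g\in\calG$ and $\|N[g]\|\le s_0$, then $\|g-\tilde g\|\le C\|N[g]-N[\tilde g]\|$. If both norms in this inequality are taken over $I^{n-1}$, then $\tilde g$ may be any rule with values in $J$.
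\end{enumerate}
\end{proposition}

\begin{proof}
{\it Part a.} Fix $p\in\Omega^n$. Consider arrays $X=(X_w)$ with entries in $K$, indexed by the nonempty words, with the supremum metric. Such an array defines states $P^w$ as follows. The coordinate $P^w_j$ equals $X_v$, where $v$ is the longest prefix of $w$ that ends with $j$, and it equals $p_j$ if there is no such prefix. For a word $w$ that ends with $j$, let $(TX)_w$ be the solution $x\in K$ of
\begin{equation}\label{tree}
\sum_u\nu(u)\,f\big(x,m_{P^{wu}_{-j}}\big)=\sigma(P^w_{-j}),
\end{equation}
where $u$ runs over the words that do not contain $j$. This solution exists by Lemma \ref{lem_root}.b. By Lemma \ref{lem_root}.a and \eqref{Lip}, $T$ is a contraction with constant $\kappa$. Let $X(p)$ be its fixed point.

Start the iteration from a constant array in $J$. Each iterate is holomorphic in $p$ and has entries in $J$ when $p\in I^n$. The convergence is uniform in $p$, so $X(p)$ has the same two properties.

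Uniqueness of the fixed point has three consequences. First, $X$ is equivariant under relabeling of the firms. Second, $X_{wu}(p)=X_u(P^w)$ for every nonempty $u$, since both sides solve the same system. Third, the equations indexed by the words that begin with $j$ form a closed contracting subsystem in which $p_j$ does not appear. Hence the entry indexed by the one letter word $j$ has the form $X_j(p)=g(p_{-j})$, with $g\in\calG$ independent of $j$. The second consequence now gives $P^w=R_wp$, and \eqref{tree} with $w=1$ reads $N[g]=\sigma$.

{\it Part b.} For a word $w$ that ends with $j$, let $X_w=(R_wp)_j$ be the reset price under $g$, and let $\tilde X_w$ be the one under $\tilde g$ from the same $p$. They satisfy \eqref{tree} with $\sigma=N[g]$ and $\sigma=N[\tilde g]$, respectively. Let $d=\sup_{p,w}|X_w-\tilde X_w|$, which is finite. Lemma \ref{lem_root}.a, and \eqref{Lip} applied to $N[g]$, yield
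\[
d\le\theta_1d+(\kappa-\theta_1)d+c^{-1}\|N[g]-N[\tilde g]\|.
\]
Since $\|g-\tilde g\|\le d$, the claim follows. For the real version, restrict $p$ to $I^n$. No regularity of $\tilde g$ was used.
\end{proof}

\begin{theorem}\label{thm_ex}
Under Assumptions \ref{as1} and \ref{as2}, for every $\kappa\in(\theta,1)$ and $\eps\in(0,\eps_0]$ there is $n_0$ such that for every $n\ge n_0$ the game has exactly one analytic equilibrium $g^n$. It belongs to $\calG$.
\end{theorem}

\begin{proof}
Take $n$ so large that $\|S[g]\|\le s_0$ for all analytic rules. For $g\in\calG$ the function $S[g]$ is real on $I^{n-1}$. By Proposition \ref{prop_N}, there is a unique $\Phi(g)\in\calG$ with $N[\Phi(g)]=-S[g]$. By Propositions \ref{prop_N}.b and \ref{prop_S}.a,
\[
\|\Phi(g)-\Phi(\tilde g)\|\le C\omega_n\|g-\tilde g\|.
\]
The set $\calG$ is complete. So for large $n$ the map $\Phi$ has a unique fixed point $g^n$. It solves \eqref{FOC}, and by Proposition \ref{prop_S}.b it is an equilibrium.

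Conversely, let $g$ be an analytic equilibrium. By Proposition \ref{prop_S}.b, it maps $I^{n-1}$ into $J$ and satisfies \eqref{FOC} on $I^{n-1}$. By the identity theorem, \eqref{FOC} holds on $\Omega^{n-1}$, and so $\|N[g]\|\le s_0$. Lemma \ref{lem_root}.b then shows that $g(y)\in J_\eps$ implies $g(y)\in K$. Hence $\{y:g(y)\in J_\eps\}$ is nonempty, open, and closed in the connected set $\Omega^{n-1}$. Therefore $g\in\calG$ and $\Phi(g)=g$, that is, $g=g^n$.
\end{proof}

From now on $n\ge n_0$ and $V^n=V_{g^n}$.

\subsection{The master equation and the MFG}\label{sec24}
With a continuum of firms, a measurable path $q:[0,\infty)\to I$ of reset prices and an initial distribution $m$ generate the flow
\begin{equation}\label{flow}
m_t=e^{-\la t}m+\int_0^t\la e^{-\la(t-s)}\delta_{q(s)}\,ds.
\end{equation}
The path is an \emph{MFG equilibrium} if, for every $t$, the price $q(t)$ maximizes
\[
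\int_0^\infty e^{-(\rho+\la)s}\pi(x,m_{t+s})\,ds
\]
over $x\in I$. This is the Calvo model of monopolistic competition. In terms of the aggregate $z=\langle h,m\rangle$, its master equation for the value $U$ and the reset price $\gamma$ is
\begin{equation}\tag{ME}\label{ME}
\begin{cases}
(\rho+\la)U(x,z)=\phi(x,z)+\la U(\gamma(z),z)+\la D_zU(x,z)\,[h(\gamma(z))-z],\\
\partial_xU(\gamma(z),z)=0.
\end{cases}
\end{equation}
We write $\gamma(m)$ and $U(x,m)$ for the values at $z=\langle h,m\rangle$. The next result is proved in Section \ref{sec3}, using only Lemma \ref{lem_root}.

\begin{proposition}\label{prop_ME}
There are $\eta>0$ and bounded holomorphic functions $\gamma:O\to K$ and $U:I_{r/2}\times O\to\C$ that solve \eqref{ME}, where $O$ is the $\eta$-neighborhood of the convex set $\{\langle h,m\rangle:m\in\calP(\Omega)\}$. For every $m\in\calP(I)$ there is a unique MFG equilibrium. It satisfies $q(t)=\gamma(m_t)\in J$, the value of a firm with initial price $x$ is $U(x,m)$, and $\gamma(m)$ is the unique maximizer of $U(\cdot,m)$ on $I$.
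\end{proposition}

By Cauchy's estimates, the first two derivatives in $z$ of $\gamma$, $U$, and $\partial_xU$ are bounded uniformly over $x\in\Omega$ and $z=\langle h,m\rangle$ with $m\in\calP(\Omega)$.

\subsection{Convergence of the equilibria}\label{sec25}

\begin{theorem}\label{thm_conv}
Under Assumptions \ref{as1} and \ref{as2}, the following hold.
\begin{enumerate}
\item[a.] For every $x\in\Omega$ and $y\in\Omega^{n-1}$,
\[
|g^n(y)-\gamma(m_y)|+|V^n(x,y)-U(x,m_y)|\le C/n.
\]
\item[b.] Let $P$ be the price process under $g^n$ from $p\in I^n$, and let $(m_t)$ be the MFG equilibrium flow from $m_p$. Then $\E\,d_1(m_{P(t)},m_t)\le Ce^{Ct}n^{-1/2}$.
\item[c.] Let $g$ be any $C^1$ equilibrium such that $\sum_j|\partial_jg|\le\kappa_1<1$ and $\max_j|\partial_jg|\le\zeta$ on $I^{n-1}$. Then, for $y\in I^{n-1}$,
\[
|g(y)-\gamma(m_y)|\le C\Big(\frac{\zeta}{1-\kappa_1}+\frac1n\Big).
\]
\end{enumerate}
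\end{theorem}

\begin{proof}
{\it Part a.} Put $g^0(y)=\gamma(m_y)$. Then $g^0\in\calG$ and $\|\partial_jg^0\|\le C/n$. By parts b and c of Lemma \ref{lem_imp},
\begin{equation}\label{S0}
\|S[g^0]\|\le C/n.
\end{equation}
For $g\in\calG$ and a fixed $x\in\Omega$, let
\[
\calL_g\Psi(y)=\la\sum_{j\ne1}\big[\Psi\big((R_j(x,y))_{-1}\big)-\Psi(y)\big]
\]
be the generator of the rivals' prices. Let $p=(x,y)$ and $z=\langle h,m_y\rangle$. A revision by firm $j\ne1$ changes $z$ by $(h(g(p_{-j}))-h(p_j))/(n-1)$, and $|g(p_{-j})-\gamma(z)|\le\|g-g^0\|+C/n$. Let $F$ be $U(x,\cdot)$ or $\partial_xU(x,\cdot)$, and put $\Psi(y)=F(\langle h,m_y\rangle)$. Taylor's formula gives
\begin{equation}\label{cons}
\big|\calL_g\Psi(y)-\la DF(z)[h(\gamma(z))-z]\big|\le C\big(\|g-g^0\|+n^{-1}\big).
\end{equation}

By \eqref{M}, the function $M_{g^0}(x,\cdot)$ solves $(\rho+\la-\calL_{g^0})\Psi=(\rho+\la)f(x,m_y)$. Differentiate \eqref{ME} in $x$ and use \eqref{cons}. It follows that $(\rho+\la)\partial_xU(x,m_y)$ solves the same equation up to an error of at most $C/n$. Since $\calL_{g^0}$ generates a Markov chain, the inverse of $\rho+\la-\calL_{g^0}$ has norm at most $(\rho+\la)^{-1}$ on bounded functions. So the two functions differ by at most $C/n$. At $x=g^0(y)$ the second one vanishes, and therefore
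\begin{equation}\label{N0}
\|N[g^0]\|\le C/n.
\end{equation}
Propositions \ref{prop_N}.b and \ref{prop_S}.a, with \eqref{FOC}, \eqref{S0}, and \eqref{N0}, now give
\[
\|g^n-g^0\|\le C\|S[g^n]+N[g^0]\|\le C\omega_n\|g^n-g^0\|+C/n.
\]
Hence $\|g^n-g^0\|\le C/n$.

Next insert $U(x,m_y)$ into \eqref{HJB} with $g=g^n$. The term $j=1$ equals $\la[U(\gamma(z),z)-U(x,z)]+{\cal O}(n^{-1})$. The other terms are given by \eqref{cons}, and $\Pi(x,y)=\phi(x,z)+{\cal O}(n^{-1})$. By \eqref{ME}, the total error is ${\cal O}(n^{-1})$. The same resolvent bound, with $\rho$ in place of $\rho+\la$, gives the estimate on $V^n$.

{\it Part b.} Let $Y_j$ start at $p_j$ and jump to $\gamma(m_t)$ at each revision time $t$ of firm $j$. These processes are independent, and the average of their laws at time $t$ is $m_t$. Writing $d_1$ as the $L^1$ distance between distribution functions, we get $\E\,d_1(m_{Y(t)},m_t)\le Cn^{-1/2}$. Let $\Delta(t)=n^{-1}\sum_j\E|P_j(t)-Y_j(t)|$. Since $\gamma$ is Lipschitz for $d_1$, part a gives
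\[
\Delta(t)\le\frac\la n\sum_j\int_0^t\E\big|g^n(P_{-j}(s))-\gamma(m_s)\big|\,ds\le C\int_0^t\big(\Delta(s)+n^{-1/2}\big)\,ds.
\]
Gr\"onwall's inequality completes the proof.

{\it Part c.} By induction over the revisions, the derivative of every reset price with respect to the initial price of firm 1 is at most $\zeta/(1-\kappa_1)$ in absolute value. Put $\zeta'=\zeta/(1-\kappa_1)+1/n$. The computation in Lemma \ref{lem_imp}.c gives $|(\rho+\la)\partial_xV_g-M_g|\le C\zeta'$ on $I^n$. We may assume that $\zeta'$ is small, since otherwise the claim is trivial. Then $\partial_xV_g$ is positive on $[a_1,a_2]$ and negative on $[a_3,a_4]$. So $g$ takes values in the interior of $J$ and satisfies \eqref{FOC}, whence $|N[g]|\le C\zeta'$ on $I^{n-1}$. Apply the real version of Proposition \ref{prop_N}.b to $g^0$ and $g$, and use \eqref{N0}.
\end{proof}

\subsection{The steady state}\label{sec26}
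By Assumption \ref{as2}, the function $x\mapsto f(x,\delta_x)$ is strictly decreasing on $J$ and has a unique zero $p_\infty$ in $I$. Set
\[
k=-f_x(p_\infty,\delta_{p_\infty}),\qquad\alpha=\frac{f_m(p_\infty,\delta_{p_\infty},p_\infty)}k,\qquad\chi=\partial_\xi\,\pi(p_\infty,\delta_\xi)\big|_{\xi=p_\infty}.
\]
Here $\alpha\in[-\theta,\theta]$ is the slope of the static best reply, and $\chi$ is the effect of the rivals' price level on a firm's profit. The quadratic equation
\begin{equation}\label{b}
b\,(\rho+2\la-\la b)=\alpha(\rho+\la)
\end{equation}
has one root on each side of $1$, because $\alpha<1$. Let $b$ be the smaller root.

\begin{theorem}\label{thm_ss}
Under Assumptions \ref{as1} and \ref{as2}, there is $p_n\in J$ such that, under $g^n$, all prices converge to $p_n$ almost surely from every state in $I^n$. The slope $B_n=\sum_j\partial_jg^n(p_n,\dots,p_n)$ satisfies $B_n=b+{\cal O}(n^{-1})$, and
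\begin{equation}\label{pn}
p_n=p_\infty+\frac1n\cdot\frac{\chi}{(1-\alpha)k}\cdot\frac{\rho+\la}{\rho+\la(1-b)}+{\cal O}(n^{-2}).
\end{equation}
If $\chi\ne0$, then $\sup_{y\in I^{n-1}}|g^n(y)-\gamma(m_y)|$ is of exact order $n^{-1}$.
\end{theorem}

\begin{proof}
Let $\varrho$ be the hyperbolic distance of $\Omega$, which is equivalent to the Euclidean distance on $I$. Integrating \eqref{SP} gives $\varrho(g(y),g(\tilde y))\le\beta\max_j\varrho(y_j,\tilde y_j)$ for $g\in\calG'$. Hence $\Gamma_n(\xi)=g^n(\xi,\dots,\xi)$ and $\Gamma(\xi)=\gamma(\delta_\xi)$ are $\beta$-contractions of $(I,\varrho)$. Let $p_n$ be the fixed point of $\Gamma_n$. The quantity $\max_j\varrho(P_j(t),p_n)$ never increases, and it shrinks by the factor $\beta$ over any period in which all firms revise. So it tends to zero almost surely.

The constant path $p_\infty$ is an MFG equilibrium from $\delta_{p_\infty}$, so $p_\infty$ is the fixed point of $\Gamma$. The contraction property gives
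\begin{equation}\label{pp}
|p_n-p_\infty|\le C\sup_I|\Gamma_n-\Gamma|\le C/n.
\end{equation}
Put $b'=\Gamma'(p_\infty)$. Then $|b'|,|B_n|\le\beta$. Since $|\Gamma_n-\Gamma|\le C/n$ on $\Omega$, Cauchy's estimate gives $B_n=b'+{\cal O}(n^{-1})$.

Let $u(x,\xi)=U(x,\delta_\xi)$. We differentiate \eqref{ME} at $x=\xi=p_\infty$, where $u_x=0$ and $h(\Gamma(\xi))-h(\xi)=0$. This gives
\begin{equation}\label{ders}
\begin{gathered}
\rho u=\pi(p_\infty,\delta_{p_\infty}),\qquad(\rho+\la(1-b'))\,u_\xi=\chi,\\
(\rho+\la)\,u_{xx}=-k,\qquad(\rho+2\la-\la b')\,u_{x\xi}=\alpha k.
\end{gathered}
\end{equation}
The identity $u_x(\Gamma(\xi),\xi)=0$ gives $b'u_{xx}+u_{x\xi}=0$. Thus $b'$ solves \eqref{b}, and $b'=b$.

At the state $(p_n,\dots,p_n)$, which is fixed by every $R_j$, we have $\partial_1V^n=0$. Let $v$ be the common value there of $\partial_jV^n$, $j\ne1$. Differentiating \eqref{HJB} in the first and in the second coordinate gives the steady state relations of \cite{WW},
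\[
\partial_1\Pi+\la B_nv=0,\qquad\Big(\rho+\la-\la B_n\frac{n-2}{n-1}\Big)v=\partial_2\Pi .
\]
By \eqref{pp}, $\partial_2\Pi=\chi/n+{\cal O}(n^{-2})$, and
\[
\partial_1\Pi=f(p_n,\delta_{p_n})+\partial_2\Pi=-(1-\alpha)k\,(p_n-p_\infty)+\chi/n+{\cal O}(n^{-2}).
\]
Eliminating $v$ gives \eqref{pn}. The last claim follows from \eqref{pn}, \eqref{pp}, and Theorem \ref{thm_conv}.a.
\end{proof}

\begin{remark}
The symmetric first order condition of the static Bertrand game is $\partial_1\Pi=0$. Its solution is given by \eqref{pn} without the last factor. Price stickiness therefore multiplies the oligopoly premium by $(\rho+\la)/(\rho+\la(1-b))$. This factor exceeds $1$ exactly when $\alpha>0$, and it tends to $(1-\alpha)^{-1/2}$ as $\rho/\la\to0$.
\end{remark}

\subsection{Collusive equilibria}\label{sec27}
The Markov property alone does not force the mean field limit. We show this by using $g^n$ as a punishment. Collusive Markov equilibria go back to Maskin and Tirole \cite{MT2}, and trigger strategies were used against the mean field limit by Doncel, Gast, and Gaujal \cite{DGG}.

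\begin{theorem}\label{thm_col}
Under Assumptions \ref{as1} and \ref{as2}, let $\bar p\in I$ satisfy
\begin{equation}\label{col}
\pi(\bar p,\delta_{\bar p})>\rho\max_{x\in I}U(x,\delta_{\bar p}).
\end{equation}
Let $\bar g(\bar p,\dots,\bar p)=\bar p$, and let $\bar g=g^n$ elsewhere. Then $\bar g$ is an equilibrium for all large $n$. If $\chi\ne0$, then \eqref{col} holds for every $\bar p$ sufficiently close to $p_\infty$ with $(\bar p-p_\infty)\chi>0$.
\end{theorem}

\begin{proof}
By \eqref{ders}, the two sides of \eqref{col} are equal at $p_\infty$. The derivative of their difference there is
\[
\chi-\rho u_\xi=\frac{\chi\,\la(1-b)}{\rho+\la(1-b)}.
\]
This proves the last claim. It also shows that \eqref{col} forces $\bar p\ne p_\infty$, so that $\gamma(\delta_{\bar p})\ne\bar p$.

Call a price different from $\bar p$ a \emph{deviation}. If $y$ contains at most one deviation, then $|g^n(y)-\gamma(\delta_{\bar p})|\le C/n$. So $g^n(y)\ne\bar p$ for large $n$. Consequently the set of states with at least two deviations is invariant under $\bar g$, and on this set $\bar V:=V_{\bar g}$ equals $V^n$. At the state with no deviation, $\bar V=\pi(\bar p,\delta_{\bar p})/\rho$. At a state with exactly one deviation, a revision by any of the other $n-1$ firms has the same outcome under both rules and creates a second deviation. Subtracting the two equations \eqref{HJB} at such a state gives
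\[
|\bar V-V^n|\le\frac{\la\,(\|\bar V\|+\|V^n\|)}{\rho+n\la}\le\frac Cn.
\]

We now check \eqref{eq}, using Theorem \ref{thm_conv}.a. If $y$ has at least two deviations, then $\bar V(\cdot,y)=V^n(\cdot,y)$, and there is nothing to prove.

If $y$ has exactly one deviation, then $\bar V(x,y)=V^n(x,y)$ for $x\ne\bar p$. So $g^n(y)$ is optimal among these prices, and it yields $\max_xU(x,\delta_{\bar p})+{\cal O}(n^{-1})$. The price $\bar p$ yields $U(\bar p,\delta_{\bar p})+{\cal O}(n^{-1})$. This is smaller for large $n$, because $\bar p$ does not maximize $U(\cdot,\delta_{\bar p})$.

If $y$ has no deviation, then every $x\ne\bar p$ yields at most $\max_xU(x,\delta_{\bar p})+C/n$. By \eqref{col}, this is smaller than $\bar V(\bar p,y)$ for large $n$.
\end{proof}

\section{Regularity of the master equation and sufficient conditions}\label{sec3}

\begin{proof}[Proof of Proposition \ref{prop_ME}]
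{\bf The fixed point.} Let $\nu(ds)=(\rho+\la)e^{-(\rho+\la)s}ds$. Fix $m\in\calP(\Omega)$ and $\ell\in E$ with $\|\ell\|<\eta\le r/4$, and put $z=\langle h,m\rangle+\ell$. For a continuous path $q:[0,\infty)\to K$, define $m_t$ by \eqref{flow} and let
\begin{equation}\label{zt}
z_t=\langle h,m_t\rangle+e^{-\la t}\ell=e^{-\la t}z+\int_0^t\la e^{-\la(t-s)}h(q(s))\,ds\in O.
\end{equation}
We look for $q$ such that
\begin{equation}\label{mf}
\int\partial_x\phi(q(t),z_{t+s})\,\nu(ds)=0\qquad\text{for all }t\ge0.
\end{equation}
Set
\[
\sigma_t[q]=\int\big[f(q(t),m_{t+s})-\partial_x\phi(q(t),z_{t+s})\big]\,\nu(ds).
\]
The derivatives of $\phi$ are bounded on $I_{r/2}\times Z_{r/2}$. Hence $|\sigma_t[q]|\le C\eta$ and $|\sigma_t[q]-\sigma_t[\tilde q]|\le C\eta\|q-\tilde q\|$. For small $\eta$, Lemma \ref{lem_root}.b defines $(Tq)(t)\in K$ as the solution $x$ of $\int f(x,m_{t+s})\nu(ds)=\sigma_t[q]$. By Lemma \ref{lem_root}.a with $d=0$, the path $Tq$ is continuous. The flows generated by $q$ and $\tilde q$ are within $d_\infty$-distance $\|q-\tilde q\|$ at all times. So the same lemma gives $\|Tq-T\tilde q\|\le(\theta_1+C\eta)\|q-\tilde q\|$, and $T$ is a contraction if $\eta$ is small.

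The fixed points of $T$ are exactly the solutions of \eqref{mf}, so \eqref{mf} has a unique solution. By \eqref{zt}, this solution depends on $(m,\ell)$ only through $z$. The iterates of $T$, started from a constant path, are holomorphic in $\ell$ and converge uniformly. Thus $q(t)$ and $z_t$ are holomorphic functions of $z\in O$. Define $\gamma(z)=q(0)$. The shifted path $q(t+\cdot)$ solves \eqref{mf} from $z_t$. By uniqueness,
\[
q(t)=\gamma(z_t),\qquad\dot z_t=\la\,[h(\gamma(z_t))-z_t].
\]

{\bf The equation.} Define the bounded holomorphic functions
\[
H(x,z)=\int_0^\infty e^{-(\rho+\la)t}\phi(x,z_t)\,dt,\qquad A(z)=\int_0^\infty\la e^{-\rho t}H(\gamma(z_t),z_t)\,dt,
\]
and let $U=H+A$. Differentiating along the flow at $t=0$ gives
\[
(\rho+\la)H=\phi+D_zH\,\dot z_0,\qquad\rho A=\la H(\gamma(z),z)+DA\,\dot z_0 .
\]
Adding the two identities gives the first line of \eqref{ME}. The second line is \eqref{mf} at $t=0$.

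{\bf Real data.} Let $m\in\calP(I)$ and $\ell=0$. Then $T$ preserves paths in $J$, so its fixed point lies in $J$. For any measurable $q:[0,\infty)\to I$, Assumption \ref{as2} shows that $\int\pi(x,m_{t+s})\nu(ds)$ has a unique maximizer in $x\in I$. This maximizer is the unique critical point, it lies in $J$, and it is continuous in $t$. Hence the MFG equilibria are exactly the fixed points of $T$ in $J$, and $\gamma(m)$ is the unique maximizer of $H(\cdot,m)$. Finally, $H$ is the expected discounted profit until the first revision, and $A$ is the sum of the profits of all later price spells. So $U$ is the value.
\end{proof}

We close with the two standard demand systems. The marginal cost is $1$, the elasticity of substitution between firms is $\sigma>1$, and the demand of the whole sector has elasticity $\omega$. In both cases the profit of firm $i$ in the $n$-firm market is exactly $\pi(p_i,m_p)$, and $p_\infty=\sigma/(\sigma-1)$. Moreover, $\chi$ has the sign of $\sigma-\omega$.

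\begin{example}[CES demand]
Let
\[
\pi(x,m)=(x-1)\,x^{-\sigma}\Big(\int\xi^{1-\sigma}m(d\xi)\Big)^{(\sigma-\omega)/(1-\sigma)},
\]
and let $I\subset(0,\infty)$ be any compact interval with $p_\infty$ in its interior. Assumption \ref{as1} holds with $E=\C$ and $h(\xi)=\xi^{1-\sigma}$. The marginal profit $f$ has the sign of $p_\infty-x$. At $x=p_\infty$ we have $f_x<0$ and $f_m=0$ for every $m$. So Assumption \ref{as2} holds when $J$ is a small interval centered at $p_\infty$.
\end{example}

\begin{example}[Kimball demand]
Let $\Upsilon$ be real analytic near $1$, with $\Upsilon(1)=1$ and $\Upsilon'(1)>0>\Upsilon''(1)$. Near $1$ put $\varphi(v)=(\Upsilon')^{-1}(\Upsilon'(1)v)$ and $\mathcal E(v)=-v\varphi'(v)/\varphi(v)$. Assume that $\mathcal E(1)=\sigma$, and that the superelasticity $\Sigma=\mathcal E'(1)/\sigma$ is nonnegative. The profit is
\[
\pi(x,m)=(x-1)\,\varphi(x/Q)\Big(\int\xi\,\varphi(\xi/Q)\,m(d\xi)\Big)^{-\omega},\qquad\text{where }\int\Upsilon(\varphi(\xi/Q))\,m(d\xi)=1 .
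\]
Let $E$ be the space of bounded holomorphic $\C^2$-valued functions of $Q$ on a small disc around $p_\infty$, and set
\[
h(\xi)(Q)=\big(\Upsilon(\varphi(\xi/Q))-1,\ \xi\,\varphi(\xi/Q)\big).
\]
The first component of $h(p_\infty)$ has a simple zero at $Q=p_\infty$. By the implicit function theorem, this zero extends to a holomorphic function $Q(z)$ of $z=(z_1,z_2)$ near $h(p_\infty)$. So Assumption \ref{as1} holds on small intervals $I$ centered at $p_\infty$, with $\phi(x,z)=(x-1)\varphi(x/Q(z))\,z_2(Q(z))^{-\omega}$.

The marginal profit is a positive multiple of $1-(1-1/x)\mathcal E(x/Q)$, and $Q=\xi$ when $m=\delta_\xi$. Differentiating at $p_\infty$ gives $k>0$ and $\alpha=\Sigma/(\sigma-1+\Sigma)<1$. By continuity, part 2 of Assumption \ref{as2} holds with $J=I$ when $I$ is small. Part 1 follows by interpolating linearly from $(p_\infty,\delta_{p_\infty})$ to an endpoint of $I$ and a given $m$, as in \eqref{mono}. Thus the four theorems apply for every superelasticity $\Sigma\ge0$, when prices are restricted to a small interval around $p_\infty$ that does not depend on $n$.
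\end{example}

\appendix
\section{Technical lemma}

\begin{lemma}\label{lem_a}
For every $\beta\in(0,1)$ there is $C_\beta$ with the following property. If $F$ is symmetric and holomorphic on $\D^N$ with $|F|\le1$, then
\[
|\partial_1F(z)|\le C_\beta N^{-1/3}\qquad\text{whenever }\max_j|z_j|\le\beta.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\beta$. First let $G$ be symmetric and holomorphic on $\D^L$ with $|G|\le1$, and write $G(w,0,\dots,0)=\sum_lc_lw^l$. Fix $l\ge1$, and average $G(t\zeta_1,\dots,t\zeta_L)$ over independent uniform $l$-th roots of unity $\zeta_j$. The result is a holomorphic function of $t\in\D$ that is bounded by $1$. A monomial survives the averaging only if all its exponents are divisible by $l$. In total degree $l$ these are the monomials $w_j^l$, and by symmetry each has the coefficient $c_l$. So the coefficient of $t^l$ is $Lc_l$, and Cauchy's estimate gives $|c_l|\le1/L$. Consequently
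\begin{equation}\label{A1}
|\partial_1G(w,0,\dots,0)|\le\frac1{L(1-|w|)^2},\qquad w\in\D.
\end{equation}

Now consider $F$. The case $N=1$ is Cauchy's estimate, so let $N\ge2$ and $\eta=N^{-1/3}$. Cover $\beta\overline\D$ by at most $C\eta^{-2}$ discs of radius $\eta$ with centers in $\beta\overline\D$. One of these discs, with center $z_*$, contains $L-1\ge N\eta^2/C$ of the points $z_2,\dots,z_N$. Let $z'$ be obtained from $z$ by moving these points to $z_*$.

The function $\partial_1F$ is bounded by $2/(1-\beta)$ on the polydisc of radius $(1+\beta)/2$. Cauchy's estimate on the complex line through $z$ and $z'$ therefore gives $|\partial_1F(z)-\partial_1F(z')|\le C\eta$.

Freeze all variables except the first one and the $L-1$ that were moved. Compose each of these $L$ variables with the M\"obius map $\mu(w)=(w+z_*)/(1+\bar z_*w)$. This gives a function $G$ as above. Since $|\mu^{-1}(z_1)|\le2\beta/(1+\beta^2)<1$ and $|(\mu^{-1})'(z_1)|\le C$, the bound \eqref{A1} yields $|\partial_1F(z')|\le C/L$. Altogether,
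\[
|\partial_1F(z)|\le C\Big(\eta+\frac1{N\eta^2}\Big)=2CN^{-1/3}.\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ALS} F.~Alvarez, F.~Lippi, and P.~Souganidis. Price setting with strategic complementarities as a mean field game. {\it Econometrica}, 91:2005--2039, 2023.
\bibitem{BC} E.~Bayraktar and A.~Cohen. Analysis of a finite state many player game using its master equation. {\it SIAM J. Control Optim.}, 56:3538--3568, 2018.
\bibitem{Calvo} G.~A. Calvo. Staggered prices in a utility-maximizing framework. {\it J. Monetary Econom.}, 12:383--398, 1983.
\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry, and P.-L. Lions. {\it The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.
\bibitem{CP} A.~Cecchin and G.~Pelino. Convergence, fluctuations and large deviations for finite state mean field games via the master equation. {\it Stochastic Process. Appl.}, 129:4510--4555, 2019.
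\bibitem{Curtat} L.~O. Curtat. Markov equilibria of stochastic games with complementarities. {\it Games Econom. Behav.}, 17:177--199, 1996.
\bibitem{DGG} J.~Doncel, N.~Gast, and B.~Gaujal. Discrete mean field games: existence of equilibria and convergence. {\it J. Dyn. Games}, 6:221--239, 2019.
\bibitem{EH} C.~J. Earle and R.~S. Hamilton. A fixed point theorem for holomorphic mappings. In {\it Global Analysis}, Proc. Sympos. Pure Math. 16, pages 61--65. AMS, 1970.
\bibitem{Escobar} J.~F. Escobar. Equilibrium analysis of dynamic models of imperfect competition. {\it Internat. J. Industrial Organization}, 31:92--101, 2013.
\bibitem{FB} D.~Feldman and J.~Bannon. Rigidity of symmetric holomorphic functions on infinite-dimensional sequence spaces. arXiv:2609.20196, 2026.
\bibitem{HeSun} W.~He and Y.~Sun. Stationary Markov perfect equilibria in discounted stochastic games. {\it J. Econom. Theory}, 169:35--61, 2017.
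\bibitem{HMC} M.~Huang, R.~P. Malham\'e, and P.~E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. {\it Commun. Inf. Syst.}, 6:221--252, 2006.
\bibitem{JV} B.~Jun and X.~Vives. Strategic incentives in dynamic duopoly. {\it J. Econom. Theory}, 116:249--281, 2004.
\bibitem{Kimball} M.~S. Kimball. The quantitative analytics of the basic neomonetarist model. {\it J. Money Credit Banking}, 27:1241--1277, 1995.
\bibitem{Lacker} D.~Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. {\it Ann. Appl. Probab.}, 30:1693--1761, 2020.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. {\it Jpn. J. Math.}, 2:229--260, 2007.
\bibitem{MT3} E.~Maskin and J.~Tirole. A theory of dynamic oligopoly, III: Cournot competition. {\it European Econom. Rev.}, 31:947--968, 1987.
\bibitem{MT2} E.~Maskin and J.~Tirole. A theory of dynamic oligopoly, II: price competition, kinked demand curves, and Edgeworth cycles. {\it Econometrica}, 56:571--599, 1988.
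\bibitem{WW} O.~Wang and I.~Werning. Dynamic oligopoly and price stickiness. {\it Amer. Econom. Rev.}, 112:2815--2849, 2022.
\end{thebibliography}}

\end{document}
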